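\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Second Order Classical Limit for Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

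\begin{abstract}
We study the classical limit of quantum spin systems uniformly in the number of spins. Lieb's inequality determines the free energy per site up to an error $O(S^{-1})$. We show that for classical spins of length $\sqrt{S(S+1)}$ the error is $O(S^{-2})$ at every positive temperature, which is optimal. The result covers many-body interactions, long range interactions and mean field spin glasses. In addition, we extend it to all compact connected Lie groups, which improves a theorem of Simon.
\end{abstract}

\section{Introduction}

It is an old question how large the error is when quantum spins are replaced by classical vectors. For a fixed number of spins this is ordinary semiclassical analysis. In statistical mechanics, however, the thermodynamic limit comes first, so one needs estimates that are proportional to the number of spins and remain valid at phase transitions. Let us fix some notation before we describe what is known.

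A function $H\colon(\R^3)^N\to\R$ is called \emph{multi-affine} if it is affine in each of its $N$ vector arguments. This is Lieb's ``normal case'' \cite{Lieb}. It contains all Heisenberg type models with arbitrary couplings and fields. Let $\mathbf S_1,\dots,\mathbf S_N$ be spin-$S$ operators and put
\[\kappa:=\sqrt{S(S+1)},\qquad \hat H:=H(\mathbf S_1/\kappa,\dots,\mathbf S_N/\kappa).\]
There is no ordering ambiguity since different sites commute. The quantum and classical partition functions are
\[Z_Q:=\tau(e^{-\beta\hat H}),\qquad Z_C(b):=\int_{(\mathbb S^2)^N}e^{-\beta H(b\Omega)}\dd\Omega,\qquad Z_C:=Z_C(1),\]
where $\tau$ is the normalized trace and $\mathrm d\Omega$ is the uniform probability measure. The free energies per site are $f_Q:=-(\beta N)^{-1}\log Z_Q$ and $f_C:=-(\beta N)^{-1}\log Z_C$.

After Millard and Leff \cite{MiLe} had treated the Heisenberg model, Lieb \cite{Lieb} proved
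\begin{equation}\label{lieb}
Z_C(S/\kappa)\le Z_Q\le Z_C((S+1)/\kappa)
\end{equation}
by means of what are now called the Berezin--Lieb inequalities (see also \cite{Berezin}). It follows that $f_Q-f_C=O(S^{-1})$ uniformly in $N$. Simon \cite{Simon} extended this to compact Lie groups. Biskup, Chayes and Starr \cite{BCS} estimated the coherent state matrix elements of $e^{-\beta\hat H}$ and obtained phase transitions in reflection positive models for $\beta\ll\sqrt S$. For the Heisenberg ferromagnet the spin wave regime $\beta\sim S$ is treated in \cite{CoSo,CoGi}.

The two lengths in \eqref{lieb} have geometric mean $1$, and it has long been expected that at this length the first order error disappears:
\begin{equation}\label{question}
f_Q-f_C=O(S^{-2}).
\end{equation}
The coefficients of the high temperature series behave in this way \cite{RuWo}, as do the large spin expansions in the physics literature \cite{HaJo,ElZh}. This is why classical simulations of magnets use the length $\sqrt{S(S+1)}$. These arguments do not establish \eqref{question} in the thermodynamic limit outside the high temperature region. The series converges only for small $\beta$, and a Taylor expansion of $\log Z_Q$ in $1/S$ involves derivatives of the free energy that may diverge at a phase transition. To our knowledge, $O(S^{-1})$ is still the best bound proved at arbitrary temperature. In this paper we prove \eqref{question}.

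The size of the interaction enters through a single number. Let $K_r(H)$ be the smallest $K$ such that
\begin{equation}\label{K}
\abs{\partial H(v)}\le K\sqrt N\quad\text{and}\quad\norm{\partial^2H(v)}\le K\qquad\text{whenever }\max_x\abs{v_x}\le r.
\end{equation}
Here $\partial H$ is the gradient, $\abs{\cdot}$ is the Euclidean norm and $\norm{\partial^2H}$ is the operator norm of the Hessian.

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that for all $N$, all spins $S\ge\frac12$, all $\beta>0$ and all multi-affine $H$,
\[\abs{\log Z_Q-\log Z_C}\le CN\Big(\frac{\beta K}{S}\Big)^2,\qquad K:=K_2(H).\]
\end{thm}

For comparison, \eqref{lieb} gives the bound $N\beta K/(2S)$. The smaller of the two bounds has the optimal order for all $\beta K\ge7$ (Remark \ref{sharp}). For pair interactions we obtain the following.

\begin{cor}\label{cor}
Let $H(v)=\sum_xb_x\cdot v_x+\frac12\sum_{x\ne y}v_x\cdot J_{xy}v_y$, where the $3\times3$ blocks $J_{xy}$ form a symmetric matrix $J$. Put $K:=2\norm J+\max_x\abs{b_x}$. Then
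\[\abs{f_Q-f_C}\le C\min\Big\{\frac{\beta K^2}{S^2},\frac KS\Big\}.\]
\end{cor}

This applies to summable couplings on any graph, because $\norm J\le\max_x\sum_y\norm{J_{xy}}$. It also applies to the Heisenberg spin glass, where $J_{xy}$ is $N^{-1/2}$ times a standard Gaussian variable. These couplings are not summable, but $\mathbb E\norm J^2$ is bounded in $N$. So the quenched free energies differ by $O(\beta/S^2)$ at all temperatures.

We derive Theorem \ref{thm1} from a result for general groups. Let $G$ be a compact connected Lie group. Equip its Lie algebra $\g$ with an invariant inner product and use it to identify $\g$ with $\g^*$. Let $\lambda$ be a dominant integral weight, let $\Oc:=\Ad(G)\lambda$, and let $\rho_\lambda$ be half the sum of the positive roots that are not orthogonal to $\lambda$. For $n\ge1$ let $\pi_n$ be the irreducible representation of highest weight $n\lambda$ on $\Hc=\Hc_n$, and put $\hat w:=-i\,\mathrm d\pi_n(w)$ for $w\in\g$.

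For a multi-affine $H\colon\g^N\to\R$ we define $\hat H$ on $\Hc^{\otimes N}$ by replacing every linear factor $\ip w{v_x}$ by $\hat w/n$ acting at the site $x$. The classical spins are taken on the shifted orbit known from Kirillov's character formula \cite{Kirillov}:
\[s(\Ad_g\lambda):=\Ad_g(\lambda+\rho_\lambda/n),\qquad Z_Q:=\tau(e^{-\beta\hat H}),\qquad Z_{\mathrm{cl}}:=\int_{\Oc^N}e^{-\beta H(s(\Omega))}\dd\Omega.\]
Here $s$ is applied at each site.

\begin{thm}\label{thm3}
There is a constant $C$, depending only on $G$, the inner product and $\lambda$, such that for all $N$, $n$, $\beta>0$ and all multi-affine $H$,
\[\abs{\log Z_Q-\log Z_{\mathrm{cl}}}\le CN\Big(\frac{\beta K}{n}\Big)^2,\qquad K:=K_r(H),\quad r:=\abs\lambda+2\abs{\rho_\lambda}/n.\]
Moreover, let $\omega$ be the mixture of product coherent states according to the classical Gibbs measure, and let $\omega_\beta$ be the quantum Gibbs state. Then the relative entropy $D(\omega\,\|\,\omega_\beta)$ is also at most $CN(\beta K/n)^2$.
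\end{thm}

We prove Theorem \ref{thm3} in Section 2 and deduce Theorem \ref{thm1} and Corollary \ref{cor} in Section 3. Section 4 contains some questions that remain open.

\section{Proof of Theorem 3}

We bound the loss in the Berezin--Lieb inequalities from below by a Fisher information term. This term cancels the first order difference between the symbols of $\hat H$ and the classical Hamiltonian. The cancellation is the integration by parts familiar from Wigner's expansion \cite{Wigner}. For the upper bound on $Z_Q$ it is carried out by a change of variables, which keeps the error proportional to $N$.

Throughout this section $C$ and the implied constants depend only on $G$, the inner product and $\lambda$.

We use the following standard facts. The orbit $\Oc$ can be identified with the orbit of the highest weight line in the projective space of $\Hc_1$. This is a complex submanifold, and it is invariant under the complexification of $G$. If $e_\Omega$ is a unit vector on the line $\Omega$, then $\langle e_\Omega|\hat w|e_\Omega\rangle=\ip w\Omega$. The coherent vectors $|\Omega\rangle:=e_\Omega^{\otimes n}$ span $\Hc\subset\Hc_1^{\otimes n}$. We give $\Oc$ the Fubini--Study metric in which a tangent vector $v\perp e_\Omega$ has length $2\norm v$. It does not depend on $n$.

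Let $d:=\dim\Hc$. For an operator $\sigma$ on $\Hc^{\otimes m}$ and a function $F$ on $\Oc^m$ we define, using product coherent vectors,
\[\tilde\sigma(\Omega):=\langle\Omega|\sigma|\Omega\rangle,\qquad T_F:=d^m\int F(\Omega)|\Omega\rangle\langle\Omega|\dd\Omega,\qquad BF:=\widetilde{T_F}.\]
By Schur's lemma $T_1=1$, and $\tau(\sigma T_F)=\int\tilde\sigma F$. After a measurable choice of phases, $(W\psi)(\Omega):=d^{m/2}\langle\Omega|\psi\rangle$ is an isometry into $L^2(\Oc^m)$. It satisfies $T_F=W^*M_FW$, where $M_F$ is multiplication by $F$. The Berezin transform $B$ is a symmetric Markov operator and a product of one-site operators. We write $B_{<x}$, $B_{>x}$ and $B_{\ne x}$ for the partial products.

The first lemma collects the one-site calculus, most of which goes back to \cite{Lieb,Simon}. We put $g_w(\Omega):=\ip w\Omega$.

\begin{lem}\label{calculus}
There are complex vector fields $D_w$ on $\Oc$, linear in $w\in\g$ and independent of $n$, with $\Real D_w=\nabla g_w$, $\Div D_w=\Delta g_w$ and $D_wg_w=\abs{\nabla g_w}^2$, such that the following hold.
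\begin{itemize}
\item[(a)] $\widetilde{\hat w\sigma}=(ng_w+D_w)\tilde\sigma$ and $\widetilde{\sigma\hat w}=(ng_w+\bar D_w)\tilde\sigma$.
\item[(b)] $\Delta g_w(\Omega)=-2\ip w{\rho(\Omega)}$, where $\rho(\Ad_g\lambda):=\Ad_g\rho_\lambda$.
\item[(c)] With $g_w^+:=\ip w{\Omega+2\rho(\Omega)/n}$ we have $\frac1n\hat w\,T_f=T_{g_w^+f-\bar D_wf/n}$ for smooth $f$. In particular, $\hat w/n=T_{g_w^+}$.
\item[(d)] If $\Omega'$ has the law $B(\Omega,\cdot)$, then $\mathbb E\abs{\Omega'-\Omega}^2\le C/n$. Moreover, $\abs{Bf-f}\le C\norm f_{C^2}/n$.
\end{itemize}
\end{lem}

\begin{proof}
The groups $e^{t\hat w/2}$ and $e^{it\hat w/2}$ act on $\Oc$. The first is generated by the tangent vector $\frac12(\hat w-g_w)e_\Omega$, which is $\nabla g_w$. The second preserves the measure and $g_w$. Call its generator $\xi_w$. Differentiating $\tilde\sigma$ along the two flows gives
\[\nabla g_w\cdot\nabla\tilde\sigma=\tfrac12\langle\Omega|\hat w\sigma+\sigma\hat w|\Omega\rangle-ng_w\tilde\sigma,\qquad i\xi_w\tilde\sigma=\tfrac12\langle\Omega|\hat w\sigma-\sigma\hat w|\Omega\rangle.\]
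So (a) holds with $D_w:=\nabla g_w+i\xi_w$.

The identity in (b) defines an equivariant map $\rho\colon\Oc\to\g$. Its value at $\lambda$ is fixed by the maximal torus and hence lies in the Cartan subalgebra. For $w$ in this subalgebra $\nabla g_w$ vanishes at $\lambda$. Its linearization there is $-\frac12\ip w\alpha$ on the real plane belonging to a positive root $\alpha\not\perp\lambda$. Taking the trace gives $\Delta g_w(\lambda)=-2\ip w{\rho_\lambda}$.

By (a), (b) and an integration by parts,
\[\tau(\sigma\hat wT_f)=\int f\,(ng_w+\bar D_w)\tilde\sigma=\int\tilde\sigma\,(ng_w^+f-\bar D_wf)\]
for all $\sigma$. This proves (c).

In particular $Bg_w^+=g_w$, so $\abs{\mathbb E\Omega'-\Omega}\le C/n$. As $\abs{\Omega'}=\abs\Omega$, we get $\mathbb E\abs{\Omega'-\Omega}^2=2\ip\Omega{\Omega-\mathbb E\Omega'}\le C/n$. The last claim follows by extending $f$ to $\g$ and applying Taylor's formula.
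\end{proof}

Next we need Jensen's operator inequality for $\ell(t):=t\log t$ with a remainder. Remainders of this kind, expressed through an off-diagonal block and a supremum of the second derivative, were given by Laptev and Safarov \cite{LaSa}. We need a version that is homogeneous in the operator and allows for further quantum sites.

Let $V\colon\mathcal E\to\mathcal K$ be an isometry between Hilbert spaces with $\dim\mathcal E<\infty$. For a bounded operator $A$ on $\mathcal K$ and $X\colon\mathcal E\to\mathcal K$ put
\[\mathcal R(A,X):=\Real\tr(X^*AV)-\tfrac13\tr(X^*X\,V^*AV)-\tfrac16\tr(X^*AX).\]

\begin{lem}\label{jensen}
Let $m\ge0$ and let $A$ be a bounded, positive, invertible operator on $\mathcal K\otimes\Hc^{\otimes m}$. For $\eta\in\Oc^m$ let $A(\eta):=\langle\eta|A|\eta\rangle$, which is an operator on $\mathcal K$. Let $X(\eta)\colon\mathcal E\to\mathcal K$ be continuous in $\eta$ with $V^*X(\eta)=0$. Then, writing $V$ also for $V\otimes1$,
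\[(\tr\otimes\tau)\big[V^*\ell(A)V-\ell(V^*AV)\big]\ge\int\mathcal R(A(\eta),X(\eta))\dd\eta.\]
\end{lem}

\begin{proof}
First let $m=0$. Put $A_0:=V^*AV$ and $Q:=(A_0+t)^{-1}$ for $t>0$. Since $\ell(y)=\int_0^\infty\big(\frac y{1+t}-1+\frac t{y+t}\big)\dd t$, we have
\[V^*\ell(A)V-\ell(A_0)=\int_0^\infty t\,\big[V^*(A+t)^{-1}V-Q\big]\dd t.\]
Completing the square shows that
\[V^*(A+t)^{-1}V\ge V^*Y+Y^*V-Y^*(A+t)Y\]
for every $Y\colon\mathcal E\to\mathcal K$. We choose $Y:=VQ-XA_0Q^2$. As $V^*X=0$, this gives
\[\tr\big[V^*(A+t)^{-1}V-Q\big]\ge2\Real\tr(A_0Q^3V^*AX)-\tr\big(A_0^2Q^4X^*(A+t)X\big).\]
Now multiply by $t$, integrate, and use
\[\int_0^\infty tA_0Q^3\dd t=\tfrac12,\qquad\int_0^\infty tA_0^2Q^4\dd t=\tfrac16,\qquad\int_0^\infty t^2A_0^2Q^4\dd t=\tfrac13A_0.\]

For general $m$, put $T[Y]:=(1\otimes W^*)M_Y(1\otimes W)$ for an operator valued function $Y(\eta)$. Apply the case $m=0$ to $V\otimes1$ and $T[X]$. Since $WW^*\le1$, we have
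\[T[X]^*T[X]\le T[X^*X],\qquad T[X]T[X]^*\le T[XX^*].\]
These inequalities bound the two negative terms of $\mathcal R$, because $A$ and $V^*AV$ are positive. The claim now follows from $(\tr\otimes\tau)(A\,T[Y])=\int\tr(A(\eta)Y(\eta))\dd\eta$ and the same identity for $AV$ and $V^*AV$.
\end{proof}

Let $\Ent\sigma:=\tau(\ell(\sigma))$ and $\Ent F:=\int\ell(F)$. The Berezin--Lieb inequalities state that $\Ent\sigma\ge\Ent\tilde\sigma$, which is Wehrl's inequality \cite{Wehrl}, and that $\Ent F\ge\Ent T_F$. We sharpen both by treating one site at a time. For conditional forms of Wehrl's inequality compare \cite{DePalma}.

By a \emph{field} we mean a continuous map $w=(w_x)\colon\Oc^N\to\g^N$ such that $w_x$ does not depend on $\Omega_x$. For $\Omega\in\Oc$, $w\in\g$ and a constant $C_0>0$ let
\[\gamma(\Omega,w):=\frac2n\ip w{\rho(\Omega)}-\frac1{2n}\abs{\nabla g_w(\Omega)}^2-\frac{C_0}{n^2}\abs w^2.\]
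This is a concave quadratic polynomial in $w$. Integrated against a positive density $q$ on $\Oc$, its first two terms give $\frac1{2n}\int(2\nabla q\cdot\nabla g_w-q\abs{\nabla g_w}^2)$. This is $\frac1{2n}$ times the variational expression for the Fisher information of $q$.

\begin{prop}\label{entropy}
The constant $C_0$ can be chosen, depending only on $G$, the inner product and $\lambda$, such that the following hold for every field $w$.
\begin{itemize}
\item[(i)] If $\sigma$ is a positive definite operator on $\Hc^{\otimes N}$, then
\[\Ent\sigma-\Ent\tilde\sigma\ge\sum_x\int\tilde\sigma\;\gamma(\Omega_x,w_x)\dd\Omega.\]
\item[(ii)] If $F>0$ is continuous on $\Oc^N$, then
\[\Ent F-\Ent T_F\ge\sum_x\int F\;B_{\ne x}\big[\gamma(\Omega_x,w_x)\big]\dd\Omega.\]
\end{itemize}
\end{prop}

\begin{proof}
(i) We start with one site. Fix $w\in\g$ and drop it from the notation for $g_w$ and $D_w$. Let $A\ge0$ be an operator on $\Hc$ and $q:=\tilde A$. Take $\mathcal E=\mathbb C$, $V=|\Omega\rangle$ and $X=(\hat w/n-g(\Omega))|\Omega\rangle$. Lemma \ref{calculus}(a) gives
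\[\Real X^*AV=\frac1n\nabla g\cdot\nabla q,\qquad X^*AX=\frac1n\abs{\nabla g}^2q+\frac1{n^2}D\bar Dq.\]
The case $A=1$ shows that $X^*X=\abs{\nabla g}^2/n$. Therefore
\[\mathcal R(A,X)=\frac1n\nabla g\cdot\nabla q-\frac1{2n}\abs{\nabla g}^2q-\frac1{6n^2}D\bar Dq.\]
Since $q\ge0$, two integrations by parts give $\abs{\int D\bar Dq}\le C\abs w^2\int q$. With Lemma \ref{calculus}(b) we obtain
\begin{equation}\label{one1}
\int\mathcal R(A,X)\dd\Omega\ge\int q(\Omega)\gamma(\Omega,w)\dd\Omega
\end{equation}
if $C_0$ is large enough.

Now let $\sigma_x:=\langle\Omega_1\dots\Omega_x|\sigma|\Omega_1\dots\Omega_x\rangle$, which acts on the sites $x+1,\dots,N$, and let $E_x:=\int\tau(\ell(\sigma_x))$. Then $E_0=\Ent\sigma$ and $E_N=\Ent\tilde\sigma$. For fixed $\Omega_1,\dots,\Omega_x$ apply Lemma \ref{jensen} with $A=\sigma_{x-1}$, $V=|\Omega_x\rangle$ and $\eta=(\Omega_{x+1},\dots,\Omega_N)$. Let $X(\eta)$ be as above with $w=w_x$.

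After integration over $\Omega_1,\dots,\Omega_x$ the left-hand side becomes $E_{x-1}-E_x$. On the right we integrate over $\Omega_x$ first. As $w_x$ does not depend on $\Omega_x$, \eqref{one1} applies and gives
\[E_{x-1}-E_x\ge\int\tilde\sigma\,\gamma(\Omega_x,w_x)\dd\Omega.\]
Summing over $x$ proves (i).

(ii) Again we start with one site. Take $\mathcal E=\Hc$, $\mathcal K=L^2(\Oc)$, $V=W$ and $A=M_\varphi$ with $\varphi\ge0$. Let $X:=M_{g^+}W-W\hat w/n$. Lemma \ref{calculus}(c) gives
\[W^*X=0,\qquad X^*X=T_{(g^+)^2}-\frac1n\hat w\,T_{g^+}=\frac1nT_{\bar Dg^+}.\]
Hence
\begin{align*}
d^{-1}\tr(X^*AW)&=\int\varphi\,(g^+-g)=\frac2n\int\varphi\,\ip w\rho,\\
d^{-1}\tr(X^*AX)&=\int\varphi\,\big\|(\hat w/n-g^+(\Omega))|\Omega\rangle\big\|^2=\int\varphi\,\Big(\frac{\abs{\nabla g}^2}n+\frac{4\ip w\rho^2}{n^2}\Big),\\
d^{-1}\tr(X^*X\,T_\varphi)&=\frac1n\int\varphi\,B(\bar Dg^+)\le\int\varphi\,\Big(\frac{\abs{\nabla g}^2}n+\frac{C\abs w^2}{n^2}\Big).
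\end{align*}
In the last line we used $\bar Dg^+=\abs{\nabla g}^2+O(\abs w^2/n)$ and Lemma \ref{calculus}(d). Thus, for $C_0$ large enough,
\begin{equation}\label{one2}
d^{-1}\mathcal R(M_\varphi,X)\ge\int\varphi(\Omega)\gamma(\Omega,w)\dd\Omega.
\end{equation}

Let $F_x$ be the Toeplitz quantization of $F$ in the sites $1,\dots,x$. It is an operator valued function of $\Omega_{x+1},\dots,\Omega_N$. This time put $E_x:=\int\tau(\ell(F_x))$, so that $E_0=\Ent F$ and $E_N=\Ent T_F$.

Fix $\Omega_{x+1},\dots,\Omega_N$ and let $A$ be multiplication by $F_{x-1}$ on $L^2(\Oc)\otimes\Hc^{\otimes(x-1)}$. Then $W^*AW=F_x$. For $\eta=(\Omega_1,\dots,\Omega_{x-1})$, the operator $A(\eta)$ is multiplication by $B_{<x}F$. Lemma \ref{jensen} and \eqref{one2} therefore give, for every field $w'$,
\[E_{x-1}-E_x\ge\int(B_{<x}F)\,\gamma(\Omega_x,w_x')\dd\Omega.\]
Choose $w_x':=B_{>x}w_x$. By concavity, $\gamma(\Omega_x,w_x')\ge B_{>x}[\gamma(\Omega_x,w_x)]$. Now use the symmetry of $B_{<x}$ and sum over $x$.
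\end{proof}

From now on let
\[U:=\beta H,\qquad L:=\beta K,\qquad\varepsilon:=NL^2/n^2,\qquad U_t(\Omega):=U(\Omega+t\rho(\Omega)/n)\quad(0\le t\le2).\]
Then $U_1$ is the classical Hamiltonian in Theorem \ref{thm3}, multiplied by $\beta$. As $U$ is multi-affine, Lemma \ref{calculus} shows that $\hat U=T_{U_2}$ and that $U_0$ is the lower symbol of $\hat U$.

The gradient $h^t(\Omega):=\partial U(\Omega+t\rho(\Omega)/n)$ is a field. We put $h:=h^1$. For a field $w$ we abbreviate
\[\ip w\rho:=\sum_x\ip{w_x}{\rho(\Omega_x)},\qquad\nabla g_w:=\big(\nabla g_{w_x}(\Omega_x)\big)_x,\]
where $w_x$ is not differentiated. By \eqref{K},
\begin{equation}\label{hbounds}
\abs h\le L\sqrt N,\qquad\abs{h^t-h}\le\frac{CL\sqrt N}n,\qquad\abs{\nabla U_1-\nabla g_h}\le\frac{CL\sqrt N}n.
\end{equation}
Moreover, $\abs{\dot h}\le CL\abs{\dot\Omega}$ along any curve in $\Oc^N$. Finally, $\partial_tU_t=\ip{h^t}\rho/n$.

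The last ingredient is the change of variables. It follows the gradient flow of $U_1$ for a time close to $1/(2n)$, but is slowed down at sites where the local field is large.

\begin{lem}\label{flow}
There are a field $u$ and a $C^1$-diffeomorphism $\Phi$ of $\Oc^N$ such that
\[\abs u\le\frac{L\sqrt N}{2n},\qquad\abs{\ip{h/n-2u}\rho}\le C\varepsilon,\]
and
\[U_1\circ\Phi-\log\Jac\Phi\le U_1-2n\abs{\nabla g_u}^2-2\ip u\rho+C\varepsilon.\]
\end{lem}

\begin{proof}
For a constant $a>0$ to be fixed below, let
\[u_x:=\frac{\theta_xh_x}{2n},\qquad\frac1{\theta_x}:=1+\frac{a(L+\abs{h_x})}n.\]
Then $u$ is a field with $\abs{u_x}\le\abs{h_x}/(2n)$. The second claim follows from
\[\sum_x\abs{h_x/n-2u_x}\le\frac a{n^2}\sum_x(L+\abs{h_x})\abs{h_x}\le2a\varepsilon.\]

Let $\Phi$ be the time-one flow of $Y:=-\nabla g_u$. The map $h_x\mapsto\theta_xh_x$ is $C^1$ and $1$-Lipschitz. Hence along a trajectory
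\[\abs Y\le\frac{CL\sqrt N}n,\qquad\abs{\dot u}\le\frac{CL\abs Y}n,\]
with constants that do not depend on $a$.

Since $u$ is a field, $\Div Y=2\ip u\rho$. Its derivative along a trajectory is at most $C(\abs{\dot u}\sqrt N+\abs u\abs Y)\le C\varepsilon$ in absolute value. Liouville's formula therefore gives
\[\log\Jac\Phi\ge2\ip u\rho-C\varepsilon.\]

Put $e:=\sum_x(L+\abs{h_x})\abs{Y_x}^2$. The covariant derivative of $Y_x$ along a trajectory has norm at most $C(\abs{\dot u_x}+\abs{u_x}\abs{Y_x})$. Thus
\[\Big|\frac{\mathrm d}{\mathrm dt}\abs Y^2\Big|\le\frac{C_1e}n\]
with $C_1$ independent of $a$. On the other hand, $\nabla g_{h_x}=-2nY_x/\theta_x$, so \eqref{hbounds} yields
\[-\frac{\mathrm d}{\mathrm dt}U_1=-Y\cdot\nabla U_1\ge2n\abs Y^2+2ae-C\varepsilon.\]
Integrating over $[0,1]$, we obtain
\[U_1-U_1\circ\Phi\ge2n\abs{Y(0)}^2+2(a-C_1)\int_0^1e\dd t-C\varepsilon.\]
It remains to take $a:=C_1$.
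\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Upper bound on $Z_Q$.} Let $\sigma:=e^{-\hat U}/Z_Q$, so that $\tau(\sigma)=\int\tilde\sigma=1$. By Proposition \ref{entropy}(i), for every field $w$,
\begin{equation}\label{up}
-\log Z_Q=\tau(\sigma\hat U)+\Ent\sigma\ge\int\tilde\sigma\Big(U_2+\sum_x\gamma(\Omega_x,w_x)\Big)\dd\Omega+\Ent\tilde\sigma.
\end{equation}
We have $U_2=U_1+\ip k\rho/n$ with the field $k:=\int_1^2h^t\dd t$, and $\abs{k-h}\le CL\sqrt N/n$. With $u$ from Lemma \ref{flow} we choose
\[w:=-2nu-\tfrac12(k-h).\]
Then $\abs w\le CL\sqrt N$ and $\frac1{2n}\abs{\nabla g_w}^2\le2n\abs{\nabla g_u}^2+C\varepsilon$. Consequently,
\begin{align*}
U_2+\sum_x\gamma(\Omega_x,w_x)&\ge U_1+\ip{h/n-4u}\rho-2n\abs{\nabla g_u}^2-C\varepsilon\\
&\ge U_1-2\ip u\rho-2n\abs{\nabla g_u}^2-C\varepsilon\\
&\ge U_1\circ\Phi-\log\Jac\Phi-C\varepsilon.
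\end{align*}
Since $Z_{\mathrm{cl}}=\int e^{-U_1\circ\Phi}\Jac\Phi\dd\Omega$, Jensen's inequality gives
\[\int\tilde\sigma\,(U_1\circ\Phi-\log\Jac\Phi)\dd\Omega+\Ent\tilde\sigma\ge-\log Z_{\mathrm{cl}}.\]
Together with \eqref{up} this proves
\begin{equation}\label{upper}
\log Z_Q\le\log Z_{\mathrm{cl}}+C\varepsilon.
\end{equation}

\emph{Lower bound on $Z_Q$.} Let $F:=e^{-U_1}/Z_{\mathrm{cl}}$ and $I:=\int F\abs{\nabla g_h}^2$. Suppose that $v$ is a field with $\abs{v-h}\le CL\sqrt N/n$. Lemma \ref{calculus}(b), an integration by parts in each $\Omega_x$ and \eqref{hbounds} give
\begin{equation}\label{ibp}
2\int F\ip v\rho=-\int F\,\nabla U_1\cdot\nabla g_v=-I+O(n\varepsilon).
\end{equation}
Taking $v=\int_0^1h^t\dd t$, we get
\begin{equation}\label{energy}
\tau(T_F\hat U)=\int FU_0=\int FU_1+\frac I{2n}+O(\varepsilon).
\end{equation}

For the entropy we use Proposition \ref{entropy}(ii) with $w=-h$. Fix $\Omega$ and let $\Omega_1',\dots,\Omega_N'$ be independent with laws $B(\Omega_y,\cdot)$. By multi-affinity,
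\[\bar h:=\mathbb E\,h(\Omega')=\partial U\big(\mathbb E\,s(\Omega')\big).\]
This is a field, and $\abs{\bar h-h}\le CL\sqrt N/n$ by Lemma \ref{calculus}(d).

The function $h_x(\Omega')$ is affine in $s(\Omega_y')$, with linear part $\partial_y\partial_xU$. The Efron--Stein inequality \cite{EfSt} bounds the variance of a function of independent variables by the sum of its expected variances in the single variables. Together with Lemma \ref{calculus}(d) it gives
\[\sum_x\mathbb E\abs{h_x(\Omega')-\bar h_x}^2\le\frac Cn\,\mathbb E\norm{\partial^2U(s(\Omega'))}_{\mathrm{HS}}^2\le\frac{CNL^2}n.\]
The quadratic part of $\gamma$ is bounded by $C\abs w^2/n$. Hence
\[\sum_xB_{\ne x}\big[\gamma(\Omega_x,-h_x)\big]\ge\sum_x\gamma(\Omega_x,-\bar h_x)-C\varepsilon\ge-\frac2n\ip{\bar h}\rho-\frac1{2n}\abs{\nabla g_h}^2-C\varepsilon.\]
We integrate against $F$ and use \eqref{ibp} with $v=\bar h$. This yields
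\[\Ent F-\Ent T_F\ge\frac In-\frac I{2n}-C\varepsilon.\]
The term $I/(2n)$ cancels the one in \eqref{energy}, and we arrive at
\[\tau(T_F\hat U)+\Ent T_F\le\int FU_1+\Ent F+C\varepsilon=-\log Z_{\mathrm{cl}}+C\varepsilon.\]
The operator $T_F$ is the density of $\omega$ with respect to $\tau$. So the left-hand side equals $D(\omega\,\|\,\omega_\beta)-\log Z_Q$. As relative entropy is nonnegative, we get $\log Z_Q\ge\log Z_{\mathrm{cl}}-C\varepsilon$. Using \eqref{upper} instead, we get $D(\omega\,\|\,\omega_\beta)\le C\varepsilon$.
\end{proof}

\section{Proof of Theorem 1}

It remains to specialize to $G=SU(2)$ and to compare the lengths $S+\frac12$ and $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Identify $\g$ with $\R^3$ in such a way that $\hat w=w\cdot\mathbf S$. Take $\lambda=\rho_\lambda=(0,0,\frac12)$ and $n=2S$, so that $r=(S+1)/n$. We apply Theorem \ref{thm3} to $H'(v):=H(nv/\kappa)$, whose quantization is $\hat H$. Since $nr/\kappa\le\sqrt3$ and $n/\kappa\le2$, we have $K_r(H')\le4K$. Therefore
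\[\abs{\log Z_Q-\log Z_C(b_0)}\le CN\Big(\frac{\beta K}S\Big)^2,\qquad b_0:=\frac{S+\frac12}\kappa.\]

From $b_0^2=1+1/(4\kappa^2)$ we get $0\le b_0-1\le1/(8\kappa^2)$. Let $1\le b\le b_0$, let $\mathbb E_b$ be the Gibbs expectation belonging to $Z_C(b)$, and let $P_x$ be the projection onto $\Omega_x^\perp$. Integrating by parts on each sphere, we obtain
\[\frac{\mathrm d}{\mathrm db}\log Z_C(b)=-\beta\,\mathbb E_b\sum_x\Omega_x\cdot\partial_xH(b\Omega)=\frac{b\beta^2}2\,\mathbb E_b\sum_x\abs{P_x\partial_xH(b\Omega)}^2.\]
This lies between $0$ and $N\beta^2K^2$. Hence $\abs{\log Z_C(b_0)-\log Z_C}\le N\beta^2K^2/(8S^2)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\partial^2H=J$ and $\partial H(v)=(b_x)_x+Jv$, so $K_2(H)\le K$. The first bound is now Theorem \ref{thm1}. The second follows from \eqref{lieb}, since both lengths there differ from $1$ by at most $1/(2S)$.
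\end{proof}

\begin{rem}\label{sharp}
The bounds cannot be improved. Let $H(v)=K\sum_xv_x\cdot(0,0,1)$, $L:=\beta K$ and $\phi(y):=\log(\sinh(y)/y)$. A direct computation gives
\[\frac1N\log\frac{Z_Q}{Z_C}=\phi(b_0L)-\phi(L)-\phi\Big(\frac L{2\kappa}\Big).\]
We have $0\le\phi'\le1$, and $\phi(y)\ge y^2/7$ for $0\le y\le1$. For $7\le L\le2\kappa$ the right-hand side is therefore at most
\[\frac L{8\kappa^2}-\frac{L^2}{28\kappa^2}\le-\frac{L^2}{56\kappa^2}.\]
This matches Theorem \ref{thm1}. For $L\ge\max\{7,2\kappa\}$ we use $\phi(y)\ge y/7$ for $y\ge1$. It shows that the right-hand side is at most $-cL/\kappa$ for an absolute $c>0$, provided that $\kappa\ge2$. This matches Lieb's bound.

The same example shows that the length matters. For fixed $L$, replacing $Z_C$ by $Z_C(1+c/S)$ with $c\ne0$ produces an error of exact order $N/S$.
\end{rem}

\begin{rem}
Suppose that $K$ stays bounded and that the pressures $p_Q$ and $p_C$, the limits of $N^{-1}\log Z$, exist. Suppose also that $p_C'$ jumps by $j>0$ at $\beta_c$. Both pressures are convex in $\beta$, and near $\beta_c$ they differ by at most $\epsilon=O(S^{-2})$. Comparing difference quotients gives, for small $\delta>0$ and either one-sided derivative,
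\[p_Q'(\beta_c+\delta)-p_Q'(\beta_c-\delta)\ge j-4\epsilon/\delta.\]
So the quantum energy changes by at least $j/2$ within a distance $O(S^{-2})$ of the classical transition point. This locates the transition, but it does not show that $p_Q'$ is discontinuous.
\end{rem}

\section{Open problems}

We close with some questions that our argument does not answer.

\paragraph{(1) Determine the coefficient of $S^{-2}$.} Where the classical Gibbs state is unique, one expects $S^2(f_Q-f_C)$ to converge in the thermodynamic limit. A proof along the present lines would need the next term in Proposition \ref{entropy}.

\paragraph{(2) Decide whether $f_Q\ge f_C-CK/S^2$ holds uniformly in $\beta$.} The example in Remark \ref{sharp} shows only that the opposite inequality must depend on $\beta$.

\paragraph{(3) Allow nonlinear terms at a single site.} Single-ion anisotropies and biquadratic exchange are not multi-affine. The local fields then depend on their own site, and Proposition \ref{entropy} would have to be extended to general vector fields.

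\paragraph{(4) Find the shift of a continuous phase transition.} It is natural to expect that the critical inverse temperatures also differ by $O(S^{-2})$. This does not follow from an estimate on the free energy alone.

\end{document}
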